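# A short proof of the Roch–Wang theorem on root reconstruction by parsimony

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roch and Wang proved that, on a binary tree with edge weights bounded away from zero, maximum parsimony beats random guessing uniformly over all cutsets if the weighted branching number exceeds 3/2. We prove this, with an explicit bound, by two short inductions. The first reduces the two-dimensional parsimony recursion to a scalar inequality, and the second compares that inequality with a minimum cut. We also give a short proof, without percolation, of their theorem for i.i.d. weights. Finally, we answer their open question by showing that the branching condition is not necessary.

## 1. Setting and results

Let $T$ be the infinite complete binary tree with root $\rho$. The edge above each vertex $x\ne\rho$ has a weight $\theta_x\in(0,1]$. The root state $\sigma_\rho$ is uniform on $\{-1,1\}$. Independently, each other vertex $x$ copies its parent's state with probability $\theta_x$, and otherwise takes a fresh uniform state.

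A *cutset* $\pi$ is a minimal finite set of vertices meeting every infinite downward path from $\rho$. Let $T^\pi$ be the finite tree with root $\rho$ and leaf set $\pi$. *Maximum parsimony* extends the observed states on $\pi$ to a labelling of $T^\pi$ with the fewest changes along edges, and returns the root label. If both root labels are optimal, it tosses a fair coin. Let $\mathrm{RA}^\pi$ be the probability that it returns $\sigma_\rho$.

For $\lambda>0$ and a vertex $z$, put

$$
f_z(\lambda)=\inf_{\Pi}\ \sum_{v\in\Pi}\ \prod_{z<w\le v}\lambda\theta_w .
$$

Here $\Pi$ ranges over the cutsets of the subtree rooted at $z$, and the product is along the path from $z$ (excluded) to $v$. The *weighted branching number* is

$$
\mathrm{br}=\sup\{\kappa>0: f_\rho(1/\kappa)>0\}.
$$

**Theorem 1.** *Suppose $\theta_*:=\inf_x\theta_x>0$. If $\mathrm{br}>3/2$, then $\inf_\pi \mathrm{RA}^\pi>1/2$.*

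*More precisely, let $0<\lambda<2/3$, and define $\alpha,\varepsilon\in(0,1)$ by*

$$
(2/\theta_*)^\alpha=\tfrac32,\qquad \tfrac23-3\varepsilon^\alpha=\lambda. \tag{1}
$$

*Then $\mathrm{RA}^\pi\ge \frac12+\frac12\varepsilon f_\rho(\lambda)$ for every cutset $\pi$.*

**Theorem 2.** *Suppose the weights are i.i.d. on $(0,1]$ with mean $\mu>3/4$. Then $\inf_\pi \mathrm{RA}^\pi>1/2$ almost surely. Equivalently, for every $\delta>0$ there is $\varepsilon>0$ such that $\inf_\pi \mathrm{RA}^\pi>(1+\varepsilon)/2$ with probability at least $1-\delta$.*

**Theorem 3.** *There are weights with $\theta_*>0$ and $\mathrm{br}<3/2$ for which $\inf_\pi \mathrm{RA}^\pi>1/2$.*

### Previous work

Recursions for the accuracy of Fitch's parsimony algorithm [1] go back to Steel [7] and Maddison [4]. For constant weights and level cutsets, Steel identified the threshold $\theta=3/4$, and Zhang, Shen, Yang and Li [8] completed the proof. Constant weights give $\mathrm{br}=2\theta$, so the constant $3/2$ cannot be lowered. Gascuel and Steel [2] treated Yule trees.

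The first assertion of Theorem 1, and Theorem 2, are due to Roch and Wang [6]. Theirs are the only earlier proofs I know. They left open whether the accuracy must tend to $1/2$ when the condition $\mathrm{br}>3/2$ fails.

### What is new

We use the coordinates $(d,u)$ of [6], where $d$ measures the advantage over guessing and $u$ measures how far the probability of a tie is from $1/3$. The insight that small $d$ forces small $u$ is also from [6].

* **Deterministic weights.** The proof in [6] bounds the growth of $d$ across a window of levels and solves a quadratic recursion for $u$ over that window. It then expands $d_\rho$ as a sum over paths and reaches a contradiction on an auxiliary first-crossing cutset. We replace the window analysis by the inequality $|u|\le12d^\alpha$, which passes directly from child to parent. One further induction replaces the path expansion and the auxiliary cutset.
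* **Random weights.** The proof in [6] uses truncation, a coupling with percolation, extinction estimates, and a theorem on branching numbers of randomly weighted Galton–Watson trees. We use a recursion for one expectation and a zero–one argument.
* **The converse.** Theorem 3 answers the open question negatively. It is not used in the other proofs.

All proofs are self-contained. Sections 2 and 3 contain the whole proof of Theorem 1, starting from the definition of parsimony. Comparing a nonlinear tree recursion with cuts or capacities is in the spirit of Lyons [3] and Pemantle and Peres [5].

## 2. The recursion

This section rederives the recursion of [6, 8] from two pointwise identities. Fix a cutset $\pi$. For $z\in T^\pi\setminus\pi$, write $x,y$ for the children of $z$. Inductions on $T^\pi$ run upward from $\pi$.

Let $X_z\in\{-1,0,1\}$ be the optimal label of $z$ for the subtree of $T^\pi$ rooted at $z$, with $0$ denoting a tie. On $\pi$ we have $X_z=\sigma_z$. Suppose $z$ is labelled $s$. Since costs are integers, the least number of changes on the edge $zx$ and below it is $\mathbf 1\{s=-X_x\}$ plus a quantity independent of $s$. This gives Fitch's rule

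$$
X_z=\operatorname{sgn}(X_x+X_y).
$$

Put $U_z=3X_z^2-2$, which equals $-2$ at a tie and $1$ otherwise. Then

$$
X_z=\frac{4-U_y}{6}X_x+\frac{4-U_x}{6}X_y,
\qquad
U_z=\frac32X_xX_y-\frac12U_xU_y .
$$

By symmetry, it suffices to check these at $(X_x,X_y)=(1,1),(1,-1),(1,0),(0,0)$.

Let $d_z=\mathbb E[\sigma_zX_z]$ and $u_z=\mathbb E[U_z]$. Then $\mathrm{RA}^\pi=(1+d_\rho)/2$, and $d=u=1$ on $\pi$. Given $\sigma_z$, the variables $X_x$ and $X_y$ are independent. Sign symmetry gives $\mathbb E[X_x\mid\sigma_z]=\theta_xd_x\sigma_z$ and $\mathbb E[U_x\mid\sigma_z]=u_x$. Hence

$$
d_z=\frac{4-u_y}{6}\,\theta_xd_x+\frac{4-u_x}{6}\,\theta_yd_y, \tag{2}
$$

$$
u_z=\frac32\,\theta_xd_x\,\theta_yd_y-\frac12u_xu_y. \tag{3}
$$

By definition $d,u\le1$, so both fractions in (2) are at least $1/2$. Induction gives $d\ge0$ from (2), and then $u\ge-1/2$ from (3). In particular $|u|\le1$. Therefore, for either child $x$ of $z$,

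$$
\theta_xd_x\le2d_z,
\qquad
|u_z|\le\tfrac32\theta_xd_x+\tfrac12|u_x|\le 3d_z+\tfrac12|u_x|. \tag{4}
$$

## 3. Proof of Theorem 1

**First induction: $|u_z|\le12d_z^\alpha$.** This holds on $\pi$. Above $\pi$, (1) and (4) give $d_x^\alpha\le\frac32d_z^\alpha$. The induction hypothesis then gives $|u_x|\le18d_z^\alpha$, so by (4),

$$
|u_z|\le3d_z+9d_z^\alpha\le12d_z^\alpha .
$$

Substituting $u_x,u_y\le18d_z^\alpha$ into (2) now eliminates $u$:

$$
d_z\ge\left(\tfrac23-3d_z^\alpha\right)(\theta_xd_x+\theta_yd_y).
$$

If $d_z\le\varepsilon$, the first factor is at least $\lambda$. Thus

$$
d_z\ge\min\{\varepsilon,\ \lambda(\theta_xd_x+\theta_yd_y)\}. \tag{5}
$$

**Second induction: $d_z\ge\varepsilon f_z$, where $f_z=f_z(\lambda)$.** We may cut the subtree of $z$ either at $z$ itself or within the subtrees of both children. So

$$
f_z\le\min\{1,\ \lambda(\theta_xf_x+\theta_yf_y)\}.
$$

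On $\pi$ we have $d_z=1\ge\varepsilon f_z$. Above $\pi$, (5) and the induction hypothesis give

$$
d_z\ge\varepsilon\min\{1,\ \lambda(\theta_xf_x+\theta_yf_y)\}\ge\varepsilon f_z .
$$

At $z=\rho$ this is the stated bound. If $\mathrm{br}>3/2$, then $f_\rho(\lambda)>0$ for some $\lambda<2/3$, and so $\inf_\pi\mathrm{RA}^\pi>1/2$. ∎

## 4. Proof of Theorem 2

In this section $\mathbb P$ and $\mathbb E$ refer to the weights, and we display the dependence on $\pi$. There are countably many cutsets, so all events below are measurable. Fix $\lambda<2/3$ with $2\lambda\mu>1$, and let $D=\inf_\pi d_\rho^\pi$. We must show that $D>0$ almost surely.

**Step 1: inequality (5) holds at the root with high probability.** For a fixed realization of the weights, let

$$
L_z=\lim_{t\downarrow0}\ \sup\{|u_z^\pi| : \pi \text{ with } z\in T^\pi \text{ and } d_z^\pi\le t\}\in[0,1],
$$

where $\sup\emptyset=0$. If $d_z^\pi<1$, then $z\notin\pi$. Since $\theta_x>0$, (4) therefore gives $L_z\le L_x/2$ for each child $x$ of $z$. Taking suprema over all vertices shows that every $L_z$ is $0$.

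From now on, $x,y$ are the children of $\rho$. Let $B_t$ be the event that

$$
d_\rho^\pi<\min\{t,\ \lambda(\theta_xd_x^\pi+\theta_yd_y^\pi)\}
\quad\text{for some }\pi\ne\{\rho\}.
$$

If $d_\rho^\pi<t$, then $d_x^\pi\le2t/\theta_x$ and $d_y^\pi\le2t/\theta_y$. Since $L_x=L_y=0$, both fractions in (2) then exceed $\lambda$ once $t$ is small enough, uniformly in $\pi$. So the events $B_t$ decrease to the empty set as $t\downarrow0$, and $\mathbb P(B_t)\to0$.

**Step 2: $D>0$ with positive probability.** The function $\varphi(s)=1-(1-\lambda\mu s)^2$ is increasing on $[0,1]$, with $\varphi(0)=0$ and $\varphi'(0)>1$. Choose $c\in(0,1)$ with $\varphi(c)>c$. Then choose $t\in(0,1)$ with $\mathbb P(B_t)\le\varphi(c)-c$.

Let $D_n$ be the minimum of $d_\rho^\pi$ over cutsets of depth at most $n$, and put $Y_n=\min\{1,D_n/t\}$. Define $Y_n^x,Y_n^y$ in the same way in the subtrees rooted at $x,y$. The variables $A=\lambda\theta_xY_n^x$ and $A'=\lambda\theta_yY_n^y$ are independent, lie in $[0,1]$, and have mean $\lambda\mu\,\mathbb EY_n$. Outside $B_t$,

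$$
Y_{n+1}\ge\min\{1,A+A'\}\ge1-(1-A)(1-A').
$$

Thus $Y_{n+1}\ge1-(1-A)(1-A')-\mathbf 1_{B_t}$ always, and

$$
\mathbb EY_{n+1}\ge\varphi(\mathbb EY_n)-\mathbb P(B_t).
$$

Since $Y_0=1$, induction gives $\mathbb EY_n\ge c$ for all $n$. As $D_n\downarrow D$, we obtain $\mathbb E\min\{1,D/t\}\ge c$. Hence $\mathbb P(D=0)<1$.

**Step 3: the usual zero–one argument.** Let $D^x,D^y$ be the independent copies of $D$ defined in the two subtrees. By (4), $D\ge\frac12\max\{\theta_xD^x,\theta_yD^y\}$. So $D=0$ forces $D^x=D^y=0$, and $\mathbb P(D=0)\le\mathbb P(D=0)^2$. With Step 2, this gives $\mathbb P(D=0)=0$. ∎

## 5. Proof of Theorem 3

By (2), a sibling with negative $u$ raises the transmission factor above $2/3$. We construct such siblings while adding almost nothing to the cutset sums.

**Construction.** Let $\alpha,\varepsilon$ be given by (1), with $\lambda=0.66$ and with $4/5$ in place of $\theta_*$. Note that $\varepsilon<1/2$. Choose an integer $K\ge2$ with $(1-\varepsilon/9)^{K-1}\le1/30$, and put $\eta=\frac1{20}(3/4)^{K+1}$.

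A *block* is the following finite binary tree. All unspecified weights are $1$.

* The root has two children, joined to it by edges of weight $4/5$, and four grandchildren.
* Each grandchild has two children: a leaf $\ell$ of the block and a vertex $g$.
* Each such $g$ has two children, joined to it by edges of weight $\eta$. Each of these is the root of a complete binary tree of height $K$, called an *amplifier*.

Start with a block at $\rho$, and repeatedly make each leaf the root of a new block. This defines weights on $T$ with $\theta_*=\eta>0$.

**The branching number.** Let $S(s)$ be the sum, over the leaves of one block, of the path products $\prod_w s\theta_w$. Then

$$
S(2/3)=4\cdot\frac45\left(\frac23\right)^3\left(1+\eta\left(\frac43\right)^{K+1}\right)=\frac{128}{135}\cdot\frac{21}{20}<1 .
$$

By continuity, $S(s_0)<1$ for some $s_0>2/3$. The block roots of generation $n$ form a cutset with sum $S(s)^n$. So $f_\rho(s)=0$ for all $s\le s_0$, and $\mathrm{br}\le1/s_0<3/2$.

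**The accuracy.** Fix $\pi$. All vertices considered below lie in $T^\pi$. We prove by upward induction that $d_r\ge\varepsilon$ at every block root $r$. Assume this at the leaves of the block of $r$.

*(a) Each amplifier root has $u\ge0.9$.* Let $p_w,q_w,\tau_w$ be the probabilities that $\sigma_wX_w$ equals $1,-1,0$ respectively. Then $d_w=p_w-q_w$ and $u_w=1-3\tau_w$. The bounds $d_w\ge0$ and $u_w\ge-1/2$ give $p_w\ge1/4$.

Let $w\notin\pi$ be a non-leaf vertex of an amplifier, with children $a,b$. These three vertices have the same state, and (2) reads

$$
d_w=\tfrac12(1+\tau_b)d_a+\tfrac12(1+\tau_a)d_b. \tag{6}
$$

It follows that $d\ge\varepsilon$ throughout the amplifier. Fitch's rule also gives

$$
\tau_w\ge p_aq_b+p_bq_a\ge\tfrac14(q_a+q_b)\ge\tfrac14q_w .
$$

Hence $1-d_w=2q_w+\tau_w\le9\tau_w$. This last inequality holds on $\pi$ as well. If $w\notin\pi$ has height at least $2$ in the amplifier, we may apply it to both children. Then (6) gives

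$$
1-d_w\le\frac{(1-d_a-\varepsilon\tau_a)+(1-d_b-\varepsilon\tau_b)}2
\le\left(1-\frac\varepsilon9\right)\max\{1-d_a,\,1-d_b\}.
$$

Since $1-d=0$ on $\pi$, an amplifier root $v$ satisfies $\tau_v\le1-d_v\le(1-\varepsilon/9)^{K-1}\le1/30$. So $u_v\ge0.9$.

*(b) Each grandchild $z$ of $r$ has $d_z\ge\frac{13}{18}\varepsilon$.* If $z$ or its child $g$ lies in $\pi$, then $d_z\ge1/2>\varepsilon$. Otherwise (3) and (a) give

$$
u_g\le\tfrac32\eta^2-\tfrac12(0.9)^2<-\tfrac13 .
$$

Then (2) gives $d_z\ge\frac{13}{18}d_\ell\ge\frac{13}{18}\varepsilon$.

*(c) The block root has $d_r\ge\varepsilon$.* Call the block roots, their children and their grandchildren *core* vertices. Every core vertex above $\pi$ has a core child joined to it by an edge of weight at least $4/5$. The first induction of Section 3 uses only one child at each step, so it proves $|u|\le12d^\alpha$ at all core vertices. Consequently (5) holds at every core vertex above $\pi$ whose two children are core.

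By (b), each child of $r$ therefore has

$$
d\ge\min\{\varepsilon,\ 1.32\cdot\tfrac{13}{18}\varepsilon\}\ge0.95\,\varepsilon ,
$$

and then

$$
d_r\ge\min\{\varepsilon,\ 1.32\cdot0.8\cdot0.95\,\varepsilon\}=\varepsilon .
$$

Both bounds are trivial at vertices of $\pi$. This completes the induction, so $\mathrm{RA}^\pi\ge(1+\varepsilon)/2$ for every cutset $\pi$. ∎
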